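\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\title{Cascade decays of heavy Higgs bosons through\\ vectorlike quarks of opposite $Z_2$ parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that heavy Higgs cascade decays in the type-II two Higgs doublet model are strongly enhanced if the vectorlike top quark $t_4$ has the $Z_2$ parity opposite to that of the right-handed top. As in earlier work, Yukawa couplings are at most one and decays into two vectorlike quarks are closed. The maximal branching ratio of $H\to t_4t$ rises from 40\% to 95\%. In addition, a mass term that can otherwise be rotated away becomes physical. It allows the charged Higgs boson to be produced from a valence quark, $u\bar b\to H^+\to t_4\bar b\to Wbb,\,Ztb,\,htb$, without any cancellation in the quark masses. We derive the rate and an upper bound on it in closed form, together with the leading flavor constraints. For allowed points with Higgs masses of 3--4.5 TeV, the leading order rate is about 90--430 times the largest cascade rate of the standard scenario at the same masses. Rates of 0.1 fb in a single final state extend to Higgs masses of 4.5 TeV or quark masses of 3.4 TeV, compared with 2.5 TeV and 1.8 TeV previously.
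\end{abstract}

\section{Introduction}
\label{sec:intro}

A second Higgs doublet and vectorlike quarks appear together in many extensions of the standard model (SM). When the new Higgs bosons are the heavier states, they can decay into one new quark and one ordinary quark. A single search can then reveal both sectors.

These cascade decays were studied by Dermisek, Lunghi and Shin~\cite{DLS} in the type-II two Higgs doublet model with vectorlike copies of the SM quarks~\cite{Hunt}. For Yukawa couplings up to one, they found branching ratios of up to 40\% for $H\to t_4t$ and 95\% for $H\to b_4b$, where $t_4$ and $b_4$ are the lightest new quarks. Individual final states reach 0.1 fb for $m_H\lesssim2$ TeV and $m_{t_4}\lesssim1.4$ TeV, or for $m_H\lesssim2.5$ TeV and $m_{b_4}\lesssim1.8$ TeV. The later overview~\cite{Snowmass} relies on the same analysis, and we know of no larger values for these cascades.

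Two facts limit these results. The $Ht_4t$ and $Htt$ couplings come from the same doublet, so $\tan\beta$ cannot enhance one over the other. Also, the Higgs boson is produced from gluons or $b$ quarks, which rarely carry a large fraction of the proton momentum.

In this work we remove both limitations by reversing the $Z_2$ parity of the vectorlike singlet $T$. No other new quark is needed. The decay chains are
\begin{align}
H&\to t_4t\to Wbt,\ Ztt,\ htt, \label{eq:neutral}\\
u\bar b\to H^+&\to t_4\bar b\to Wbb,\ Ztb,\ htb. \label{eq:charged}
\end{align}
The first becomes the dominant decay of $H$ over most of the range of $\tan\beta$. The second has a rate two orders of magnitude above the cascade rates of ref.~\cite{DLS}. Both its production and its decay vertex come from a single Yukawa coupling to the third family doublet. The gain is due to the different parity: for the assignment of ref.~\cite{DLS}, our formulas reproduce the maxima found there.

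Several ingredients have appeared separately. Vectorlike fermions that couple to the two doublets differently from the SM fermions were considered in refs.~\cite{GMS,SongYoon}. Resonant production of a charged scalar through right-handed top mixing was proposed by He and Yuan~\cite{HeYuan}, and developed for general two Higgs doublet models in refs.~\cite{Gori,Desai,HouKrab}. Below the mass of $t_4$, our top--up coupling has the structure found in variant axion models~\cite{Chiang}. Charged Higgs effects on $\varepsilon'/\varepsilon$ were studied, for example, in ref.~\cite{Iguro}. The final states in eq.~(\ref{eq:charged}) also arise from $W'$ bosons~\cite{Vignaroli,CMSWp}. For the opposite mass ordering, in which new quarks decay to heavy Higgs bosons, see refs.~\cite{sixb,Benbrik}; the projected reach from pair production is then about 2.4 TeV~\cite{Snowmass}. What is new here is the use of the reversed parity to generate both the cascade and its production from valence quarks, and the resulting branching ratios and rates.

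The model is solved in section~\ref{sec:model}, and constraints are discussed in section~\ref{sec:constraints}. Section~\ref{sec:results} contains the main results. Searches and other production modes are the subject of section~\ref{sec:searches}, and section~\ref{sec:conclusions} summarizes. Partial widths and parton luminosities are given in two appendices. All numbers not quoted from the literature follow by hand from the displayed formulas; no scan or simulation is used.

\section{Model}
\label{sec:model}

We add one vectorlike singlet $T_{L,R}$ to the type-II model, with the charges in table~\ref{tab:fields}. In refs.~\cite{DLS,Hunt} this field is even under $Z_2$. Here it is odd.

\begin{table}[ht]
\centering
\begin{tabular}{ccccccc}
\hline\hline
 & $q_L$ & $u_R,\ t_R$ & $b_R$ & $T_{L,R}$ & $H_d$ & $H_u$\\
\hline
SU(2)$_L$ & {\bf 2} & {\bf 1} & {\bf 1} & {\bf 1} & {\bf 2} & {\bf 2}\\
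U(1)$_Y$ & $1/6$ & $2/3$ & $-1/3$ & $2/3$ & $1/2$ & $-1/2$\\
$Z_2$ & $+$ & $+$ & $-$ & $-$ & $-$ & $+$\\
\hline\hline
\end{tabular}
\caption{Charges of the relevant fields. All SM fermions keep their type-II parities.}
\label{tab:fields}
\end{table}

With $\tilde H_d=i\sigma_2H_d^*$, the top Yukawa coupling and the new terms are
\begin{equation}
{\cal L}\supset-y_t\,\bar q_Lt_RH_u-\kappa\,\bar q_LT_R\tilde H_d-M_T\,\bar T_LT_R-\mu\,\bar T_Lu_R+{\rm h.c.},
\label{eq:L}
\end{equation}
where $q_L=(t_L,\,V_{tj}d_{Lj})$, $u_R$ is the first family singlet, and all four parameters are real. The last term breaks $Z_2$ softly. Soft breaking is already needed in the scalar potential to obtain Higgs masses of several TeV. Our flavor assumption is that $T_R$ couples only to the third family doublet and that $T_L$ mixes only with $u_R$.

We write $v_u=vs_\beta$ and $v_d=vc_\beta$ for the vacuum expectation values, with $v=174$ GeV, $s_\beta=\sin\beta$ and $c_\beta=\cos\beta$. The mass terms are
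\begin{equation}
\begin{pmatrix}\bar u_L&\bar t_L&\bar T_L\end{pmatrix}
\begin{pmatrix}y_uv_u&0&0\\0&y_tv_u&\kappa v_d\\ \mu&0&M_T\end{pmatrix}
\begin{pmatrix}u_R\\t_R\\T_R\end{pmatrix}.
\end{equation}
The determinant is $y_uy_tv_u^2M_T$. The up quark mass therefore stays proportional to $y_u$, and no cancellation is needed even for $\mu\sim M_T$. From now on we neglect $y_u$.

We work in the alignment limit, with a common mass $m_H$ for $H$, $A$ and $H^\pm$. The doublets
\begin{equation}
\Phi_1=s_\beta H_u+c_\beta\tilde H_d,\qquad \Phi_2=-c_\beta H_u+s_\beta\tilde H_d
\end{equation}
then contain the SM Higgs field and the heavy states, respectively. Define
\begin{equation}
M^2=M_T^2+\mu^2,\qquad \sin\theta=\mu/M,\qquad k=\kappa\sin\theta,\qquad Y^2=y_t^2s_\beta^2+k^2c_\beta^2,
\end{equation}
and rotate the right-handed fields twice:
\begin{align}
\hat T_R&=\cos\theta\,T_R+\sin\theta\,u_R, & u'_R&=\cos\theta\,u_R-\sin\theta\,T_R,\\
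\hat t_R&=(y_ts_\beta\,t_R-kc_\beta\,u_R')/Y, & \hat u_R&=(kc_\beta\,t_R+y_ts_\beta\,u_R')/Y.
\end{align}
Substitution into eq.~(\ref{eq:L}) gives, exactly,
\begin{equation}
{\cal L}\supset-\bar q_L\Phi_1\,(Y\hat t_R+Y_4\hat T_R)-\bar q_L\Phi_2\,(\rho_u\hat u_R+\rho_t\hat t_R+\rho_4\hat T_R)-M\bar T_L\hat T_R+{\rm h.c.},
\label{eq:Lrot}
\end{equation}
where $Y_4=\kappa c_\beta\cos\theta$ and
\begin{equation}
\rho_4=\kappa s_\beta\cos\theta,\qquad
\rho_u=-\frac{y_tk}{Y},\qquad
\rho_t=-\cot\beta\Big(Y-\frac{k^2}{Y}\Big).
\label{eq:rho}
\end{equation}
Since the rotations are orthogonal,
\begin{equation}
\rho_u^2+\rho_t^2+\rho_4^2=y_t^2c_\beta^2+\kappa^2s_\beta^2 .
\label{eq:sumrule}
\end{equation}
The couplings to $b$ and $\tau$ keep their usual form, $\rho_{b,\tau}=(m_{b,\tau}/v)\tan\beta$.

The field $\hat u_R$ has no mass term, so it is the physical up quark. It has no flavor changing coupling to $h$ or $Z$, but it couples to the heavy doublet with strength $|\rho_u|\simeq|\kappa\sin\theta|/s_\beta$. The remaining mixing of $t$ and $T$ is treated in appendix~\ref{app:widths}. Up to corrections of order $v^2/M^2$, which is about 1\% or less, we have $m_t=Yv$ and $m_{t_4}=M$.

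For an even $T$, the field $\tilde H_d$ in eq.~(\ref{eq:L}) is replaced by $H_u$. Every coupling of $\Phi_2$ is then $-\cot\beta$ times that of $\Phi_1$. The parameter $\mu$ can be absorbed into the Yukawa couplings, and
\begin{equation}
\rho_4=-\kappa c_\beta,\qquad\rho_u=0,\qquad\rho_t=-Y\cot\beta\qquad(T\ {\rm even}).
\label{eq:even}
\end{equation}
Both of our improvements come from the difference between eqs.~(\ref{eq:rho}) and (\ref{eq:even}).

\section{Parameter space and experimental constraints}
\label{sec:constraints}

To allow a direct comparison with ref.~\cite{DLS}, we require
\begin{equation}
|\kappa|\le1,\qquad \tan\beta\le50,\qquad \frac14\le x\equiv\frac{m_{t_4}^2}{m_H^2}<1 .
\label{eq:range}
\end{equation}
We also take $m_{t_4}\ge1.6$ TeV, above the pair production limit of about 1.5 TeV for a singlet~\cite{CMSpair}, and $m_H\ge3$ TeV. In couplings we use running masses at 1 TeV: $m_t=150$ GeV, $m_b=2.4$ GeV and $m_\tau=1.78$ GeV.

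For the neutral decay~(\ref{eq:neutral}) we set $\theta=0$, so that only the third family mixes with $T$. For the process~(\ref{eq:charged}) we use the benchmark line
\begin{equation}
\kappa=1,\qquad\tan\beta=5,\qquad\sin\theta=\frac{m_H}{10\ {\rm TeV}},\qquad 3\ {\rm TeV}\le m_H\le4.5\ {\rm TeV}.
\label{eq:bench}
\end{equation}
On this line $y_t<0.88$ and $\rho_u^2\le0.0104\,(m_H/{\rm TeV})^2$. The mixing angle is chosen to satisfy the first two constraints below.

\paragraph{Direct CP violation in kaon decays.}
Tree level $H^\pm$ exchange and a Fierz transformation give
\begin{equation}
{\cal L}_{\rm eff}=\frac{\rho_u^2V_{ts}^*V_{td}}{m_H^2}(\bar s_Lu_R)(\bar u_Rd_L)
=-\frac{\rho_u^2V_{ts}^*V_{td}}{2m_H^2}\,\tilde O,\qquad
\tilde O=(\bar s_L^i\gamma_\mu d_L^j)(\bar u_R^j\gamma^\mu u_R^i).
\label{eq:dS1}
\end{equation}
According to table~I of ref.~\cite{master}, a term $C\tilde O/(1\,{\rm TeV})^2$ in the Lagrangian at 160 GeV shifts $\varepsilon'/\varepsilon$ by $(-436\pm35)\,{\rm Im}\,C$. Neglecting penguin mixing, QCD running multiplies the coefficient by $[\alpha_s(160\,{\rm GeV})/\alpha_s(m_H)]^{8/7}\le1.5$. With $|{\rm Im}\,V_{ts}^*V_{td}|=1.45\times10^{-4}$ we obtain
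\begin{equation}
|\Delta(\varepsilon'/\varepsilon)|\lesssim0.047\,\rho_u^2\,({\rm TeV}/m_H)^2 ,
\end{equation}
which is at most $5\times10^{-4}$ on the line~(\ref{eq:bench}). The measured value is $(16.6\pm2.3)\times10^{-4}$. The SM predictions are $(14\pm5)\times10^{-4}$~\cite{Cirigliano} and $(21.7\pm8.4)\times10^{-4}$~\cite{RBC}, so this shift is allowed.

\paragraph{$B\to\tau\nu$.}
The $H^\pm$ amplitude is proportional to $\rho_u\rho_\tau$ and has no CKM suppression. Its size relative to the SM amplitude is
\begin{equation}
\frac{m_B^2}{m_bm_\tau}\,\frac{|\rho_u|\rho_\tau v^2}{|V_{ub}|m_H^2}\simeq0.55\,|\rho_u|\tan\beta\,({\rm TeV}/m_H)^2
\end{equation}
for $|V_{ub}|=3.7\times10^{-3}$. This is at most 0.094 on the line~(\ref{eq:bench}). For any relative phase the rate changes by less than 20\%, within the uncertainty of the measured branching ratio, $(1.09\pm0.24)\times10^{-4}$~\cite{PDG}.

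\paragraph{Other flavor observables.}
There are no tree level flavor changing neutral couplings among down-type quarks, or between $u$ and $c$. By eq.~(\ref{eq:sumrule}), the $H^+H^-$ box coefficient for $K$ and $B_{d,s}$ mixing is at most $1/(128\pi^2m_H^2)$ times the CKM factor of the SM top box. This is 0.2\% of the SM coefficient $G_F^2M_W^2S_0/4\pi^2$, where $S_0\simeq2.3$. The $b\to s$ analogue of eq.~(\ref{eq:dS1}) has the conventionally normalized coefficient $\rho_u^2v^2/2m_H^2\le1.6\times10^{-4}$, far below those of the QCD penguins. Charged Higgs effects in $b\to s\gamma$ are suppressed by $v^2/m_H^2\le0.0034$.

\paragraph{Electroweak data and $H\to\tau\tau$.}
The sine of the left-handed $t$--$T$ mixing angle is $s_L\simeq Y_4v/M$, which is suppressed by $c_\beta$. For $m_{t_4}\gg m_t$, the oblique correction from a singlet is~\cite{Lavoura}
\begin{equation}
\Delta T\simeq1.2\,s_L^2\Big[s_L^2\frac{m_{t_4}^2}{m_t^2}+2\ln\frac{m_{t_4}^2}{m_t^2}-2\Big].
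\end{equation}
This is below 0.04 for $\tan\beta\ge1.5$ and below 0.01 for $\tan\beta\ge4$. The formulas of the next section give $\sigma(b\bar b\to H,A\to\tau\tau)<0.03$ fb in our range. Existing searches reach about 1 fb at their highest masses~\cite{ATLAStau}. Direct searches for $H^\pm$ are discussed in section~\ref{sec:searches}.

\section{Higgs production cross section and decays}
\label{sec:results}

\subsection{Branching ratios}

Neglecting $m_t^2/m_H^2$ and $v^2/M^2$, the widths in appendix~\ref{app:widths} give a common branching ratio for $H,A\to t_4t$ and $H^\pm\to t_4b$:
\begin{equation}
{\rm BR}=\frac{f\rho_4^2}{f\rho_4^2+\rho_u^2+S},\qquad f=(1-x)^2\le\frac9{16},\qquad S=\rho_t^2+\rho_b^2+\frac13\rho_\tau^2 .
\label{eq:BR}
\end{equation}
For $\theta=0$ we have $\rho_u=0$, and $S$ reduces to
\begin{equation}
S_0=0.743\cot^2\beta+2.25\times10^{-4}\tan^2\beta .
\end{equation}

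We first apply eq.~(\ref{eq:BR}) to the model of ref.~\cite{DLS}. There the lightest new quark is a mixture of a doublet and a singlet, which couple to SM quarks of opposite chirality. At leading order in $v/M$, its squared coupling is a weighted mean of the two squared couplings. Thus $\rho_4^2\le c_\beta^2$ for $t_4$ and $\rho_4^2\le s_\beta^2$ for $b_4$. Maximizing over $\tan\beta$ at $f=9/16$ gives 40\% for $t_4t$ and 95.5\% for $b_4b$. With Yukawa couplings limited to 0.5 these become 14\% and 84\%, and the latter falls to 20\% at $\tan\beta=50$. The corresponding scan results of ref.~\cite{DLS} are 40\%, 95\%, 15\%, 85\% and 20\%.

For an odd $T$, eq.~(\ref{eq:rho}) gives instead
\begin{equation}
{\rm BR}(H\to t_4t)=\frac{f\kappa^2s_\beta^2}{f\kappa^2s_\beta^2+S_0}.
\label{eq:BRodd}
\end{equation}
At fixed couplings and masses, the cascade width is $\tan^2\beta$ times that for an even $T$, while the competing widths are unchanged. The minimum of $S_0$ is 0.0259, at $\tan\beta=7.6$. Hence eq.~(\ref{eq:BRodd}) cannot exceed 95.6\%, and table~\ref{tab:BR} shows that this bound is essentially attained. For $\kappa=1$ and $x=1/4$, the branching ratio exceeds 50\% for $1.5\le\tan\beta\le49$ and 90\% for $4\le\tan\beta\le16$. Keeping the top mass at $m_H=3.2$ TeV lowers $f$ from 0.5625 to 0.557, which does not change these ranges.

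\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\hline\hline
$\tan\beta$ & 1.5 & 4 & 7.6 & 16 & 50\\
\hline
$T$ even & 34\% & 40\% & 27\% & 3.5\% & 0.04\%\\
$T$ odd & 54\% & 91\% & 95.5\% & 90\% & 50\%\\
\hline\hline
\end{tabular}
\caption{${\rm BR}(H\to t_4t)$ for $\kappa=1$, $\theta=0$ and $m_H=2m_{t_4}$.}
\label{tab:BR}
\end{table}

\subsection{Production rates}

For $\theta\ne0$, eq.~(\ref{eq:Lrot}) contains the vertex $\rho_u\bar b_Lu_RH^-$. The squared amplitude for $u\bar b\to H^+$, averaged over spins and colors, is $\rho_u^2m_H^2/12$. The partonic cross section is therefore $\hat\sigma=(\pi\rho_u^2/12)\,\delta(\hat s-m_H^2)$. The same expression with $\rho_b$ describes $b\bar b\to H$. Define the luminosities
\begin{equation}
{\cal L}_{ub}=2\!\int\!dy\;x_1u_+(x_1)\,x_2b(x_2),\qquad
{\cal L}_{bb}=2\!\int\!dy\;x_1b(x_1)\,x_2b(x_2),
\label{eq:lumi}
\end{equation}
where $x_{1,2}=(m_H/\sqrt s)\,e^{\pm y}$, $u_+=u+\bar u$ and $b=\bar b$. On the benchmark line the Higgs width is below 4\% of its mass, so we use the narrow width approximation. Summing over both charges,
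\begin{equation}
\sigma(pp\to H^\pm\to t_4b)=\frac{\pi\,{\cal L}_{ub}}{12\,m_H^2}\;\eta,\qquad
\eta=\frac{\rho_u^2\,f\rho_4^2}{\rho_u^2+f\rho_4^2+S}.
\label{eq:rate}
\end{equation}

Production and decay share one Yukawa coupling, and this bounds $\eta$. For $y_t,|\kappa|\le1$, eq.~(\ref{eq:sumrule}) implies $\rho_u^2+\rho_4^2\le1$. Dropping $S\ge0$ and using the Cauchy--Schwarz inequality,
\begin{equation}
\frac1\eta\ge\Big(\frac1{\rho_u^2}+\frac1{f\rho_4^2}\Big)(\rho_u^2+\rho_4^2)\ge\Big(1+\frac1{\sqrt f}\Big)^2,
\qquad{\rm so}\qquad\eta\le\Big(\frac{1-x}{2-x}\Big)^2 .
\label{eq:bound}
\end{equation}
The bound is approached for $\kappa=1$ and $\tan^2\theta=1-x$ when $S$ and $c_\beta^2$ are small.

The largest rates in ref.~\cite{DLS} are those for $H\to b_4b$ at large $\tan\beta$, where $b\bar b$ fusion dominates. In the same approximation they are
\begin{equation}
\sigma_{\rm ref}=\frac{\pi\,{\cal L}_{bb}}{12\,m_H^2}\;\eta_{\rm ref},\qquad
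\eta_{\rm ref}=\max_{\tan\beta\le50}\frac{\rho_b^2\,fs_\beta^2}{fs_\beta^2+S_0}=\frac{0.476\,f}{f+0.563}.
\label{eq:ref}
\end{equation}
The maximum lies at $\tan\beta=50$, because $\rho_b^2$, $s_\beta^2$ and $\rho_b^2/S_0$ all increase with $\tan\beta$. On the benchmark line $\eta$ and $\eta_{\rm ref}$ are of the same order, so the gain comes from the ratio of luminosities.

The luminosities are obtained in appendix~\ref{app:lumi} and listed in table~\ref{tab:lumi}. Their normalization can be checked against ref.~\cite{DLS}. Taking $f=9/16$ and ${\rm BR}(b_4\to Zb)=1/2$, eq.~(\ref{eq:ref}) gives 0.10, 0.009 and 0.0012 fb at $m_H=2.5$, 3.3 and 4 TeV. The rates quoted in ref.~\cite{DLS} for these masses are 0.1, 0.01 and 0.001 fb.

\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\hline\hline
$m_H$ [TeV] & 2.5 & 3 & 3.3 & 4 & 4.5\\
\hline
$10^3\,{\cal L}_{ub}$ & 10.3 & 4.44 & 2.70 & 0.847 & 0.365\\
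$10^6\,{\cal L}_{bb}$ & 50.6 & 15.5 & 7.75 & 1.57 & 0.497\\
\hline\hline
\end{tabular}
\caption{Leading order parton luminosities at $\sqrt s=13$ TeV.}
\label{tab:lumi}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{cc|ccc|cc|cc}
\hline\hline
$m_H$ [TeV] & $m_{t_4}$ [TeV] & $\rho_u^2$ & $\rho_4^2$ & $S$ & BR & $\sigma$ [fb] & $\sigma_{\rm ref}$ [fb] & $\sigma/\sigma_{\rm ref}$\\
\hline
3 & 1.6 & 0.093 & 0.875 & 0.029 & 0.79 & 3.7 & 0.040 & 93\\
3 & 2 & 0.093 & 0.875 & 0.029 & 0.69 & 3.2 & 0.030 & 110\\
4 & 2 & 0.165 & 0.808 & 0.024 & 0.71 & 0.63 & 0.0024 & 270\\
4 & 3 & 0.165 & 0.808 & 0.024 & 0.45 & 0.40 & 0.0012 & 330\\
4 & 3.4 & 0.165 & 0.808 & 0.024 & 0.25 & 0.22 & 0.00057 & 390\\
4.5 & 2.5 & 0.208 & 0.767 & 0.021 & 0.61 & 0.24 & 0.00055 & 430\\
\hline\hline
\end{tabular}
\caption{The rate $\sigma=\sigma(pp\to H^\pm\to t_4b)$ at 13 TeV on the line~(\ref{eq:bench}). It is compared with the largest $pp\to H\to b_4b$ rate for the standard parities at the same Higgs and quark masses. As in ref.~\cite{DLS}, $\sigma_{\rm ref}$ counts only $H$; a degenerate $A$ would double it.}
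\label{tab:rates}
\end{table}

The resulting rates are shown in table~\ref{tab:rates}. These points attain between 42\% and 87\% of the bound~(\ref{eq:bound}), so the flavor constraints cost less than a factor of 2.5.

The $t_4$ decays to $Wb$, $Zt$ and $ht$ in the ratio $2:1:1$. Decays through a virtual heavy Higgs boson change these fractions by less than 5\% at the points of table~\ref{tab:rates} (see appendix~\ref{app:widths}). The $Wbb$ rate therefore reaches 0.1 fb for $m_H=4.5$ TeV or for $m_{t_4}=3.4$ TeV. The $Ztb$ and $htb$ rates are each about 0.1 fb at $m_H=4$ TeV and $m_{t_4}=3$ TeV. At 14 TeV the cascade rates are larger by a factor of 1.4--1.7.

These are leading order numbers based on a simple set of parton distributions, and we expect corrections of tens of percent. Even a factor of two in normalization would move the Higgs mass at a given rate by only about 0.4 TeV.

\subsection{Other cascade modes}

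The same mechanism enhances $b_4$ production. Add the singlet $B$ of ref.~\cite{DLS}, with its original parity and its coupling $\lambda_B$ to the third family, and take $M>m_H$. At leading order, the rate for $u\bar b\to H^+\to\bar b_4t$ is then eq.~(\ref{eq:rate}) with $\rho_4^2\to\lambda_B^2s_\beta^2$ and $m_{t_4}\to m_{b_4}$. The factor $\cos^2\theta$ is absent, so for $\lambda_B=1$ the rates are slightly above those in table~\ref{tab:rates}.

The coupling $\rho_u$ also feeds the neutral chain~(\ref{eq:neutral}) through $ug\to tH,\,tA$. In the leading logarithmic approximation, the sum of these rates is eq.~(\ref{eq:rate}) with the $b$ distribution replaced by a top distribution. Applying appendix~\ref{app:lumi} between $m_t$ and 1 TeV gives $t/b\approx0.2$. Since the logarithm is not large, this is only a rough estimate, and we have not included it in any rate above.

\section{Search strategies and comparison with other production modes}
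\label{sec:searches}

The process~(\ref{eq:charged}) has two nested resonances, at $m_{t_4}$ and $m_H$, and a hard recoiling $b$ jet. The first decay is isotropic, which distinguishes it from a $W'$ decay. Because the initial $u$ is mostly a valence quark, more than 95\% of the Higgs bosons are positively charged. The lepton in the $Wbb$ final state inherits this charge.

CMS has searched for $W'$ decays to a vectorlike quark in the $Ztb$ and $htb$ final states with 138 fb$^{-1}$~\cite{CMSWp}. For resonance masses of 4 TeV and above, the efficiencies of the two selections are at most 3.1\% and 2.2\%. If we adopt the sum of these efficiencies for a scalar, our points in this mass range yield at most 2.3 events. This is too few to be excluded.

For $m_H=3$ TeV we compare with the CMS benchmark $W'$, which is excluded only below 3.1 TeV. Its coupling to light quarks corresponds to $\rho_u^2=g^2/9\simeq0.05$ in our cross section formula. However, it is produced from $\bar d$ quarks, which are about six times more abundant than $\bar b$ quarks in the relevant moments. Its branching ratio to these final states is up to 50\%, while ours is 35--40\%. Our rate is thus roughly a quarter to a third of the benchmark rate. This is an estimate rather than a recast, and it suggests that the lighter points can be tested with a moderate increase in sensitivity. At the same points the $H^\pm\to ub$ and $tb$ rates are at most 1.2 fb and 0.4 fb, whereas the corresponding limits at 3 TeV are several fb or more~\cite{dijet}.

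With 3 ab$^{-1}$, the point $m_H=4$ TeV, $m_{t_4}=3$ TeV gives about 600 $Wbb$, 300 $Ztb$ and 300 $htb$ events before cuts, using the 13 TeV rate. We have adopted 0.1 fb as a yardstick because ref.~\cite{DLS} found a sensitivity of this order in $Ztt$ and $Zbb$. The actual exclusion reach in our final states requires a background study, which we have not performed.

Finally, we compare with the other ways of producing $t_4$. Electroweak single production is proportional to $s_L^2$, which is below $5\times10^{-4}$ on the benchmark line. It carries a factor $c_\beta^2$ that is absent from the cascade rate. Pair production at 13 TeV falls from about 2 fb at $m_{t_4}=1.5$ TeV to about 0.4 fb at 1.8 TeV~\cite{CMSpair}. The cascade can therefore yield as many events for a 3 TeV quark as pair production does for a 1.8 TeV quark. For the standard parities, the two mechanisms were found to reach similar masses~\cite{DLS}.

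\section{Conclusions}
\label{sec:conclusions}

We considered heavy Higgs cascade decays in the type-II two Higgs doublet model with a vectorlike singlet top quark that is odd under $Z_2$. We kept the limit of one on the new Yukawa coupling and the mass window of ref.~\cite{DLS}.

With mixing in the third family only, the width of $H\to t_4t$ is enhanced by $\tan^2\beta$. Its branching ratio reaches 95\% instead of 40\%, and it can be the dominant mode for $1.5\le\tan\beta\le49$.

A soft mass term mixing the new quark with $u_R$ opens the process $u\bar b\to H^+\to t_4\bar b$. Its rate is given by eq.~(\ref{eq:rate}) and bounded by eq.~(\ref{eq:bound}). After imposing the constraints from $\varepsilon'/\varepsilon$ and $B\to\tau\nu$, we found leading order rates about 90--430 times the largest cascade rates for the standard parities. The 0.1 fb level moves from $m_H\simeq2.5$ TeV to 4.5 TeV, and from a new quark mass of 1.8 TeV to 3.4 TeV. These results motivate scalar interpretations of the existing $W'\to t_4b$ searches and their extension to the $Wbb$ final state.

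\appendix

\section{Partial decay widths}
\label{app:widths}

After electroweak symmetry breaking, eq.~(\ref{eq:Lrot}) gives the mass matrix
$\left(\begin{smallmatrix}Yv&Y_4v\\0&M\end{smallmatrix}\right)$
between $(\bar t_L,\bar T_L)$ and $(\hat t_R,\hat T_R)$. It is diagonalized by rotations with angles
\begin{equation}
\tan2\theta_L=\frac{2Y_4vM}{M^2-(Y^2+Y_4^2)v^2},\qquad\tan\theta_R=\frac{m_t}{m_{t_4}}\tan\theta_L .
\end{equation}
We denote their sines and cosines by $s_{L,R}$ and $c_{L,R}$. In the mass basis, the upper component of $q_L$ is $c_Lt_L+s_Lt_{4L}$. The couplings of $\Phi_2$ to the right-handed mass eigenstates are $\rho_u$ and
\begin{equation}
\hat\rho_t=c_R\rho_t-s_R\rho_4,\qquad\hat\rho_4=c_R\rho_4+s_R\rho_t .
\end{equation}
Since $s_R\simeq YY_4v^2/M^2$, the shift of $\rho_t$ is at most about $(v^2/M^2)\,Y\cot\beta$. It is therefore not enhanced at large $\tan\beta$.

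Let $\Gamma_0=3m_H/16\pi$ and $x_t=m_t^2/m_H^2$. For $V_{tb}=1$, and neglecting the lighter fermion masses in the kinematics, the tree level widths of the charged Higgs boson are
\begin{align}
\Gamma(H^+\to t_4\bar b)&=\Gamma_0(\hat\rho_4^2+s_L^2\rho_b^2)(1-x)^2, &
\Gamma(H^+\to u\bar b)&=\Gamma_0\rho_u^2,\\
\Gamma(H^+\to t\bar b)&=\Gamma_0(\hat\rho_t^2+c_L^2\rho_b^2)(1-x_t)^2, &
\Gamma(H^+\to\tau^+\nu)&=\Gamma_0\rho_\tau^2/3 .
\end{align}
For the CP even state we sum over charge conjugate final states. With $a=c_L\hat\rho_4$ and $a'=s_L\hat\rho_t$,
\begin{align}
\Gamma(H\to t_4t)&=\Gamma_0\big[(a^2+a'^2)(1-x-x_t)-4aa'\sqrt{xx_t}\,\big]\sqrt{(1-x-x_t)^2-4xx_t},\\
\Gamma(H\to t\bar t)&=\Gamma_0c_L^2\hat\rho_t^2(1-4x_t)^{3/2},\\
\Gamma(H\to tu)+\Gamma(H\to t_4u)&=\Gamma_0\rho_u^2\big[c_L^2(1-x_t)^2+s_L^2(1-x)^2\big],\\
\Gamma(H\to b\bar b)+\Gamma(H\to\tau\tau)&=\Gamma_0(\rho_b^2+\rho_\tau^2/3).
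\end{align}
The widths of $A$ differ only by terms that vanish with $m_t$. Tree level decays to two SM bosons vanish in exact alignment, and we neglect loop induced decays. Setting $s_L,s_R,x_t\to0$ gives eq.~(\ref{eq:BR}).

By the equivalence theorem, the $t_4$ widths to $Wb$, $Zt$ and $ht$ are $(2,1,1)\times Y_4^2M/64\pi$~\cite{Hunt}. Their sum is $\Gamma_2=Y_4^2M/16\pi$. The $t_4$ can also decay to three fermions through a virtual $\Phi_2$ of squared mass $zM^2$. The width for emitting such a doublet is $\rho_4^2M(1-z)^2/16\pi$, and $\rho_4/Y_4=\tan\beta$. Folding this with the propagator and with the $\Phi_2$ width to SM fermions, taken massless, gives
\begin{equation}
\frac{\Gamma_3}{\Gamma_2}=\frac{3(\rho_u^2+S)\tan^2\beta}{16\pi^2}\int_0^1dz\,\frac{z(1-z)^2}{(1/x-z)^2}
\end{equation}
in the absence of interference. Since $1/x-z\ge(1-z)/x$, the integral is at most $x^2/2$. At most two diagrams contribute to each final state, so interference can at most double the result. Hence
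\begin{equation}
\frac{\Gamma_3}{\Gamma_2}\le\frac{3(\rho_u^2+S)\,x^2\tan^2\beta}{16\pi^2}.
\end{equation}
This is below 0.05 for all points in table~\ref{tab:rates}, and below 0.02 for those in table~\ref{tab:BR} with $\tan\beta\le16$. Near $\tan\beta=50$ these decays can alter the $t_4$ final states, but they do not affect ${\rm BR}(H\to t_4t)$.

\section{Parton luminosities}
\label{app:lumi}

In this appendix $x$ denotes a momentum fraction. We start from the Les Houches benchmark distributions~\cite{LH} at $Q^2=2$ GeV$^2$, where $\alpha_s=0.35$:
\begin{align}
xu_v&=5.1072\,x^{0.8}(1-x)^3, & xd_v&=3.06432\,x^{0.8}(1-x)^4,\nonumber\\
xg&=1.7\,x^{-0.1}(1-x)^5, & x\bar d&=0.1939875\,x^{-0.1}(1-x)^6,
\end{align}
with $\bar u=(1-x)\bar d$ and $s=\bar s=0.2(\bar u+\bar d)$. Their moments $q_N=\int_0^1dx\,x^{N-1}q(x)$ are Beta functions.

We evolve at leading order, with $n_f=4$ up to 4.5 GeV and $n_f=5$ from there to $Q=1$ TeV, which is roughly $m_H/4$. The variable $\xi=\int(\alpha_s/2\pi)\,d\ln Q^2$ increases by $\xi_4=0.1032$ and $\xi_5=0.2392$ over the two intervals. With $h_N=\sum_{j=1}^N1/j$, the moments of the splitting functions are
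\begin{align}
P_{qq}&=\frac43\Big[\frac32+\frac1{N(N+1)}-2h_N\Big],\qquad
P_{qg}=\frac{N^2+N+2}{2N(N+1)(N+2)},\nonumber\\
P_{gq}&=\frac43\,\frac{N^2+N+2}{N(N^2-1)},\qquad
P_{gg}=\frac6{N(N-1)}+\frac6{(N+1)(N+2)}-6h_N+\frac{11}2-\frac{n_f}3 .
\end{align}

Divide all moments by $e^{P_{qq}\xi}$. Each active quark and antiquark then obeys $dq/d\xi=P_{qg}\,g$, and the gluon obeys $dg/d\xi=P_{gq}\Sigma-\Delta\,g$. Here $\Sigma$ is the sum of all quarks and antiquarks, and $\Delta=P_{qq}-P_{gg}$. On each interval the solution is $g=g_+e^{\lambda_+\xi}+g_-e^{\lambda_-\xi}$, with
\begin{equation}
\lambda_\pm=\frac{-\Delta\pm R}2,\quad R^2=\Delta^2+8n_fP_{qg}P_{gq},\quad
g_+=\frac{P_{gq}\Sigma(0)+\lambda_+g(0)}R,\quad g_-=g(0)-g_+ .
\end{equation}
Over the interval, each active quark and antiquark gains
\begin{equation}
\delta_{n_f}=P_{qg}\sum_\pm g_\pm\,\frac{e^{\lambda_\pm\xi_{n_f}}-1}{\lambda_\pm},
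\end{equation}
and $\Sigma$ gains $2n_f\delta_{n_f}$. Restoring the factor $E=e^{P_{qq}(\xi_4+\xi_5)}$, the moments at 1 TeV are
\begin{equation}
b_N=E\,\delta_5,\qquad u_{+,N}=E\,\big(u_{+,N}^{\rm input}+2\delta_4+2\delta_5\big).
\end{equation}
For example, at $N=4$ the inputs are $(\Sigma,g,u_+)=(0.05931,\,0.01145,\,0.04384)$. They give $\delta_4=1.005\times10^{-4}$, $\delta_5=1.897\times10^{-4}$ and $E=0.3029$. The same moment gives $\bar d/b=6.2$ and $\bar u/u_+=0.02$, as used in section~\ref{sec:searches}.

\begin{table}[ht]
\centering
\begin{tabular}{ccccccc}
\hline\hline
$N$ & 3 & 4 & 5 & 6 & 8 & 10\\
\hline
$10^3\,u_{+,N}$ & 43.9 & 13.45 & 5.32 & 2.46 & 0.708 & 0.264\\
fit/evolved & 0.99 & 1.01 & 1.01 & 1.01 & 1.00 & 0.99\\
\hline
$10^6\,b_N$ & 491 & 57.4 & 11.4 & 3.06 & 0.387 & 0.0778\\
fit/evolved & 1.03 & 0.97 & 0.98 & 1.00 & 1.01 & 1.01\\
\hline\hline
\end{tabular}
\caption{Evolved moments at $Q=1$ TeV, compared with the moments of eq.~(\ref{eq:fit}).}
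\label{tab:moments}
\end{table}

The luminosities at our masses are controlled by the moments with $3\lesssim N\lesssim10$. As table~\ref{tab:moments} shows, these are reproduced within 3\% by
\begin{equation}
xu_+(x)=1.90\,x^{0.27}(1-x)^4,\qquad xb(x)=4.03\times10^{-3}\,\frac{(1-x)^7}{x}.
\label{eq:fit}
\end{equation}
Inserting these forms into the one-dimensional integrals~(\ref{eq:lumi}) gives table~\ref{tab:lumi}. The trapezoidal rule with step 0.2 in $y$ is sufficient to check the entries. In converting to cross sections we use $\pi/(12\,{\rm TeV}^2)=101.9$ pb.

\end{document}
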